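\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Spectral gaps on generic planar domains]{Large spectral gaps and inertial manifolds on generic planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Math Subject Classification (2020): 35B42, 35P15, 35K57, 35J25}

\begin{abstract}
We prove that the gaps between consecutive Dirichlet eigenvalues of the Laplacian are unbounded for a Baire generic planar domain of class $C^{1,\alpha}$, for every $0\le\alpha<1$. The same holds for systems with any prescribed positive diffusion coefficients. On such a domain every reaction--diffusion system with these coefficients and a globally Lipschitz nonlinearity has an inertial manifold, and we estimate how the manifold changes with the domain.
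\end{abstract}

\maketitle

\section{Introduction}

An inertial manifold of a parabolic equation is a finite dimensional invariant Lipschitz manifold which attracts every orbit exponentially. When it exists, the long time behavior of the equation is that of an ordinary differential equation, see \cite{FST,Z1}. The usual construction requires two consecutive eigenvalues of the elliptic part to be further apart than twice the Lipschitz constant of the nonlinearity, see \cite{Mik,Rom}. For reaction--diffusion equations in a bounded domain it therefore applies to all Lipschitz nonlinearities when the eigenvalues of the Laplacian satisfy
\begin{equation}\label{gaps}
\limsup_{m\to\infty}\,(\lambda_{m+1}-\lambda_m)=\infty .
\end{equation}
This is obvious for an interval. In the plane Weyl's law gives a constant mean spacing, and it neither implies nor excludes \eqref{gaps}.

The validity of \eqref{gaps} for planar domains is described by Zelik \cite{Z2} as completely open. The examples we know of come from explicit spectra, as in the square, where \eqref{gaps} is an arithmetic fact, see \cite{Ric}. Already irrational rectangles are a difficulty, see \cite{KLSZ}, and for almost all flat tori the gaps obtained in \cite{ABR} have $2.006$ times the mean length. For generic planar domains the opposite of \eqref{gaps} has been suggested as the behavior to expect, see \cite[Remark 4.26]{KS}. Inertial manifolds have been obtained without \eqref{gaps} for scalar equations in rectangles and cubes \cite{MPS}, and in domains which are thin enough for the given nonlinearity \cite{HR,PR}. The classical generic results for domains concern properties such as simplicity of the eigenvalues, see \cite{Hen}. Recently Boulard \cite{Bou} has proved that arbitrarily \emph{small} gaps are generic in a space of rough planar domains.

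In this work we show that \eqref{gaps} holds for a generic planar domain in the $C^{1,\alpha}$ topology, for every $\alpha<1$, see Theorem \ref{main}. No assumption is made on the shape of the domain or on its billiard flow, and systems with different diffusion coefficients are included. We do not treat topologies as fine as $C^2$.

Our starting point is the idea of Arrieta and Santamar\'ia \cite{AS}: if the resolvents of two operators acting in different spaces are close, then a spectral gap of one of them, together with its inertial manifold, passes to the other. (See also \cite{LN} for stability under perturbations of the domain.) Thus having a gap of a given length is an open property of the domain. By Baire's theorem, \eqref{gaps} is generic if this property is also dense, and the proof of density is the main part of the paper. We create a gap near a high energy $k^2$ by moving the boundary a distance of order $k^{-2}$, with oscillations of length $k^{-1}$. The displacement is chosen by maximizing a quotient of determinants. Opening a gap by optimizing a spectral functional is reminiscent of the Peierls instability \cite{Pei}, and one step of our argument adapts the variational method of Motzkin and Straus \cite{MS}.

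The paper is divided as follows.

Section \ref{setting} introduces the space of domains and states the results.

In Section \ref{linear} we study the boundary values of eigenfunctions, and reduce the effect of the displacement to a perturbation of a real symmetric matrix.

In Section \ref{finite} we show that such a perturbation can open a gap of any prescribed length, with bounds independent of the size of the matrix.

In Section \ref{proofs} we return to the domain and prove the main results.

Section \ref{comment} discusses the scope of the method.

\section{Setting of the problem and main results}\label{setting}

Fix a bounded domain $\Omega_*\subset\R^2$ of class $C^\infty$, not necessarily simply connected, and $0\le\alpha<1$. In the closure of $C^\infty(\overline\Omega_*,\R^2)$ in $C^{1,\alpha}(\overline\Omega_*,\R^2)$, where $C^{1,0}=C^1$, let $\D^\alpha$ be the set of injective maps whose Jacobian does not vanish. It is an open subset of a Banach space, hence a Baire space, and its smooth elements are dense. Each $\Theta\in\D^\alpha$ represents the domain $\Theta(\Omega_*)$.

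Fix also $d_1,\dots,d_r>0$. For a bounded domain $\Omega$ we consider in $L^2(\Omega)^r$ the operator
$$\A_\Omega u=(-d_1\Delta u_1,\dots,-d_r\Delta u_r)$$
with Dirichlet boundary conditions. Its eigenvalues, repeated according to multiplicity, are $0<\mu_1(\Omega)\le\mu_2(\Omega)\le\cdots$. If $r=1$ and $d_1=1$ they are the eigenvalues in \eqref{gaps}. Our main result is the following.

\begin{teo}\label{main}
For every $\gamma>0$ the set
$$\G_\gamma=\{\Theta\in\D^\alpha:\ \mu_{m+1}(\Theta(\Omega_*))-\mu_m(\Theta(\Omega_*))>\gamma\ \text{ for some }m\}$$
is open and dense in $\D^\alpha$. Consequently the set $\G$ of those $\Theta$ for which
$$\limsup_{m\to\infty}\big(\mu_{m+1}(\Theta(\Omega_*))-\mu_m(\Theta(\Omega_*))\big)=\infty$$
is a dense $G_\delta$ subset of $\D^\alpha$.
\end{teo}

The density comes from a more precise statement. Let $\Omega$ be a bounded $C^\infty$ domain with boundary $\Gamma$, outward normal $n$ and arc length $s$. For small $w\in C^\infty(\Gamma)$, let $\Omega_w$ be the domain bounded by $\{x+w(x)n(x):x\in\Gamma\}$. We will use displacements such that
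\begin{equation}\label{wbound}
\|\partial_s^jw\|_\infty\le K_*k^{j-2},\qquad j=0,\dots,4 .
\end{equation}

\begin{prop}\label{opening}
Let $\Omega\subset\R^2$ be a bounded $C^\infty$ domain and $\gamma>0$. There is $K_*>0$ such that, for every large $k$, there exist $w\in C^\infty(\Gamma)$ satisfying \eqref{wbound} and $E\in[k^2,2k^2]$ for which $\A_{\Omega_w}$ has no eigenvalue in $[E-\gamma,E+\gamma]$.
\end{prop}

We now consider the evolution problem
\begin{equation}\label{P}
u_t+\A_\Omega u=F(u),\qquad u(0)\in L^2(\Omega)^r,
\end{equation}
with $F$ globally Lipschitz in $L^2(\Omega)^r$. This includes $F(u)=f(x,u)$ with $f$ bounded and uniformly Lipschitz in $u$. Hence it includes, after the usual modification of $f$ for large $|u|$, reaction--diffusion systems with a bounded absorbing set in $L^\infty$. An inertial manifold of dimension $m$ is an invariant Lipschitz graph over the span of the first $m$ eigenfunctions which attracts all solutions exponentially.

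To compare manifolds, let $\Theta_\eps\in\D^\alpha$ satisfy $\|\Theta_\eps-\Theta_0\|_{C^1}\le\eps$. Put $\Omega^\eps=\Theta_\eps(\Omega_*)$ and $Ju=u\circ\Theta_0\circ\Theta_\eps^{-1}$. Let $\varphi_j$ be orthonormal eigenfunctions of $\A_{\Omega^0}$, let $P_\eps$ be the projection onto the first $m$ eigenfunctions of $\A_{\Omega^\eps}$, and set $\iota_\eps(p)=\sum_{j=1}^mp_jP_\eps J\varphi_j$ for $p\in\R^m$.

\begin{teo}\label{IM}
Let $\Theta_0\in\G$.

(i) For every globally Lipschitz $F$, problem \eqref{P} in $\Omega^0$ has inertial manifolds of arbitrarily large dimension.

(ii) Let $F_\eps(u)=\chi(\|u\|^2_{L^2(\Omega^\eps)})f(u)$, where $f:\R^r\to\R^r$ is bounded and Lipschitz and $\chi\in C_c^\infty(\R)$. There are $m$, $C$ and $\eps_0>0$ such that, for $0\le\eps\le\eps_0$, problem \eqref{P} in $\Omega^\eps$ with $F=F_\eps$ has an inertial manifold $\{\iota_\eps(p)+\Phi_\eps(p):p\in\R^m\}$, where $P_\eps\Phi_\eps=0$ and
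$$\sup_{p\in\R^m}\|\Phi_\eps(p)-J\Phi_0(p)\|_{L^2(\Omega^\eps)}\le C\eps|\log\eps|\qquad(\eps>0).$$
\end{teo}

\begin{rem}
i) The set $\G$ does not depend on the nonlinearity. It depends on $d_1,\dots,d_r$, but countably many choices of these can be treated at once by intersection.

ii) If the Lipschitz constant $L$ of $F$ is fixed, it is enough that $\Theta\in\G_{2L}$. So inertial manifolds then exist for an open and dense set of domains, and in particular for a dense set of $C^\infty$ domains.
\end{rem}

\section{Linear analysis at the boundary}\label{linear}

In this section $\Omega$ is a fixed bounded $C^\infty$ domain and all functions are real. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$, and $|\cdot|_\Gamma$ for the norm of $L^2(\Gamma)$. Let $\delta_0=(4\max_{\overline\Omega}|x|)^{-1}$, and let $\W_k$ be the span of the Dirichlet eigenfunctions of $-\Delta$ whose eigenvalues lie in $[k^2-\delta_0k,\,k^2+\delta_0k]$.

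We start with estimates of Rellich type. They are essentially known, see \cite{HT,BH,Xu}, and we include the short proof.

\begin{lem}\label{rellich}
There are positive constants $c_1,C_1,C$, depending only on $\Omega$, such that for large $k$
\begin{equation}\label{R1}
|\partial_nv|_\Gamma\le C\big(k\|v\|+\|(\Delta+k^2)v\|+|\partial_sv|_\Gamma\big),\qquad v\in H^2(\Omega),
\end{equation}
and
\begin{equation}\label{R2}
c_1k\|u\|\le|\partial_nu|_\Gamma\le C_1k\|u\|,\qquad|\partial_s\partial_nu|_\Gamma\le Ck^2\|u\|,\qquad u\in\W_k .
\end{equation}
\end{lem}

\begin{proof}
Let $g=(\Delta+k^2)v$. For a smooth vector field $Z$, the divergence theorem gives
\begin{multline}\label{identity}
\int_\Gamma\big[2(Z\cdot\nabla v)\partial_nv-(|\nabla v|^2-k^2v^2)Z\cdot n\big]\\
=\int_\Omega\big[2g\,Z\cdot\nabla v+2(DZ\,\nabla v)\cdot\nabla v-(|\nabla v|^2-k^2v^2)\operatorname{div}Z\big].
\end{multline}
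If $Z=n$ on $\Gamma$, we get
$$|\partial_nv|_\Gamma^2+k^2|v|_\Gamma^2\le|\partial_sv|_\Gamma^2+C(\|g\|^2+\|\nabla v\|^2+k^2\|v\|^2).$$
Moreover $\|\nabla v\|^2\le k^2\|v\|^2+\|g\|\|v\|+|v|_\Gamma|\partial_nv|_\Gamma$. For large $k$ the last term is absorbed by the left side above, and \eqref{R1} follows.

For $u\in\W_k$ we have $\|(\Delta+k^2)u\|\le\delta_0k\|u\|$ and $\|\nabla u\|\le2k\|u\|$. So \eqref{R1} gives the upper bound for $|\partial_nu|_\Gamma$. The lower bound follows from \eqref{identity} with $Z=x$:
$$\int_\Gamma(x\cdot n)(\partial_nu)^2=2k^2\|u\|^2+2\big((\Delta+k^2)u,\,x\cdot\nabla u\big)\ge k^2\|u\|^2 .$$
Finally, let $Y$ be a smooth first order operator equal to $\partial_s$ on $\Gamma$. Then $Yu=0$ on $\Gamma$ and $\|Yu\|\le Ck\|u\|$. Since $(\Delta+k^2)u\in\W_k$ and $\|u\|_{H^2}\le Ck^2\|u\|$, we also have
$$\|(\Delta+k^2)Yu\|\le\|Y(\Delta+k^2)u\|+\|[\Delta,Y]u\|\le Ck^2\|u\|.$$
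By \eqref{R1}, $|\partial_nYu|_\Gamma\le Ck^2\|u\|$. As $|\partial_s\partial_nu-\partial_nYu|\le C|\partial_nu|$ on $\Gamma$, the proof is complete.
\end{proof}

Next we need a form of Hadamard's variation formula which is uniform at high energy. Define a symmetric operator $L_w$ on $\W_k$ by
$$(L_wu,a)=(-\Delta u,a)-\int_\Gamma w\,\partial_nu\,\partial_na,\qquad u,a\in\W_k .$$

\begin{lem}\label{model}
Let $K_*,\gamma>0$. There is $C$ such that the following holds for large $k$. If $w$ satisfies \eqref{wbound} and $\lambda$ is a Dirichlet eigenvalue of $-\Delta$ in $\Omega_w$ with $|\lambda-k^2|\le\gamma$, then $L_w$ has an eigenvalue at distance at most $Ck^{-1/2}$ from $\lambda$.
\end{lem}

\begin{proof}
Let $\psi$ be a corresponding eigenfunction, normalized in $L^2(\Omega_w)$. By \eqref{wbound}, the dilated domains $k\Omega_w$ are uniformly of class $C^4$ at unit scale, and the dilated eigenvalue $\lambda/k^2$ is bounded. We apply the local $H^4$ estimates for the Dirichlet problem \cite[Chapter 8]{GT}, sum them over a cover by unit discs, and extend across the boundary in charts. Undoing the dilation, we obtain an extension of $\psi$ with
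$$\|D^j\psi\|_{L^2(\R^2)}\le Ck^j,\qquad j=0,\dots,4 .$$
Fix $t_0>0$ so that $x+tn(x)$, $|t|\le t_0$, are coordinates near $\Gamma$, and put
$$[v]^2=\int_\Gamma\sup_{|t|\le t_0}|v(x+tn)|^2\,ds .$$
The Sobolev inequality in $t$ gives $[v]^2\le C\|v\|_{L^2(\R^2)}\|v\|_{H^1(\R^2)}$. Hence
\begin{equation}\label{max}
[D^j\psi]\le Ck^{j+1/2},\qquad j=0,\dots,3 .
\end{equation}
Now $\psi(x+w(x)n(x))=0$. Taylor's formula in $t$, applied to this identity and to its derivative in $s$, gives
\begin{equation}\label{traces}
\begin{gathered}
|\psi|_\Gamma\le Ck^{-2}[D\psi]\le Ck^{-1/2},\qquad
|\psi+w\partial_n\psi|_\Gamma\le Ck^{-4}[D^2\psi]\le Ck^{-3/2},\\
|\partial_s\psi|_\Gamma\le Ck^{-1}[D\psi]+Ck^{-2}[D^2\psi]\le Ck^{1/2}.
\end{gathered}
\end{equation}

The domains $\Omega$ and $\Omega_w$ differ only in the strip $S=\{x+tn:|t|\le K_*k^{-2}\}$, where $\|v\|_{L^2(S)}\le Ck^{-1}[v]$. In particular $\|\psi\|^2=1+O(k^{-1})$. The function $g=(-\Delta-\lambda)\psi$ vanishes on $\overline\Omega_w$, hence at some point of each normal segment of $S$. Therefore
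\begin{equation}\label{source}
\|g\|\le Ck^{-3}[Dg]\le Ck^{1/2},\qquad|(g,a)|\le Ck^{-1/2}\|a\|\quad\text{for }a\in\W_k .
\end{equation}
The second bound uses Poincar\'e's inequality $\|a\|_{L^2(S\cap\Omega)}\le Ck^{-2}\|\nabla a\|$. We will also use Green's formula,
\begin{equation}\label{green}
(\psi,(-\Delta-\lambda)a)=(g,a)-\int_\Gamma\psi\,\partial_na,\qquad a\in H^2(\Omega)\cap H^1_0(\Omega).
\end{equation}

Write $\psi=u+v$ in $\Omega$, with $u\in\W_k$ and $v\perp\W_k$. There is $z\in H^2\cap H^1_0$ with $(-\Delta-\lambda)z=v$ and $\|z\|\le Ck^{-1}\|v\|$. By \eqref{R1}, $|\partial_nz|_\Gamma\le C\|v\|$. Taking $a=z$ in \eqref{green} we get $\|v\|^2\le Ck^{-1/2}\|v\|$, so
$$\|v\|\le Ck^{-1/2},\qquad\|u\|\ge1/2 .$$
For $a\in\W_k$ the left side of \eqref{green} equals $((-\Delta-\lambda)u,a)$. By \eqref{R2}, \eqref{traces} and \eqref{source}, this gives $\|(\Delta+\lambda)u\|\le Ck^{1/2}$, and so $\|(\Delta+k^2)v\|\le Ck^{1/2}$. Since $v=\psi$ on $\Gamma$, \eqref{R1} yields $|\partial_nv|_\Gamma\le Ck^{1/2}$. With \eqref{traces} we conclude that
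$$|\psi+w\partial_nu|_\Gamma\le Ck^{-3/2}.$$
Inserting this in \eqref{green} and using \eqref{R2} and \eqref{source} again, we obtain
$$|((L_w-\lambda)u,a)|\le Ck^{-1/2}\|a\|\qquad\text{for all }a\in\W_k .$$
As $L_w$ is symmetric and $\|u\|\ge1/2$, the lemma follows.
\end{proof}

\section{Existence of gaps in finite dimension}\label{finite}

Let $(X,dx)$ be a finite measure space and let $H=H_1\oplus\dots\oplus H_r$ be a finite dimensional real Hilbert space. We are given an invertible symmetric operator $A^0=\bigoplus_lA^0_l$ on $H$ and linear maps $U_l:H_l\to L^2(X,\R)$. For a bounded real function $T$ on $X$ we put
$$M(T)=\bigoplus_{l=1}^rU_l^*\,T\,U_l .$$
We impose two hypotheses, with constants $0<c_0\le1\le C_0$ and $R\ge1$.

\medskip
\noindent{\bf (H1).} {\sl $c_0|a|^2\le\|U_la\|_{L^2(X)}^2\le|a|^2$ for all $l$ and all $a\in H_l$.}

\medskip
\noindent{\bf (H2).} {\sl The eigenvalues $a_j^0$ of $A^0$ satisfy $\sum_j\log\big(1+(R/a_j^0)^2\big)\le C_0R$.}

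\medskip
The purpose of this section is to prove the following.

\begin{prop}\label{abstract}
Given $r$, $c_0$, $C_0$ and $\gamma\ge1$, there is $R\ge1$, depending only on these numbers, with the following property. Whenever {\bf (H1)} and {\bf (H2)} hold, there is a real function $h$ with $\|h\|_\infty\le Re^{C_0R/2}$ such that $A^0+M(h)$ has no eigenvalue in $[-\gamma,\gamma]$.
\end{prop}

We first choose $h$, leaving $R$ arbitrary. Let
$$\Pi(h)=\frac{|\det(A^0+M(h))|}{|\det(A^0+M(h)+iR)|}\le1 .$$
By {\bf (H2)}, $\Pi(0)\ge e^{-C_0R/2}$. On $L^\infty(X,\R)$ the function $\Pi$ is weak-$*$ continuous and the norm is weak-$*$ lower semicontinuous. Hence
$$\frac{\Pi(h)}{R+\|h\|_\infty}$$
attains its maximum, and from now on $h$ is a maximizer. Comparison with $0$ and with $h+T$ gives
\begin{equation}\label{extremal}
\Pi(h)\ge\Pi(0),\qquad\|h\|_\infty\le Re^{C_0R/2},\qquad\Pi(h+T)\le\Big(1+\frac{\|T\|_\infty}R\Big)\Pi(h).
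\end{equation}
In particular $A=A^0+M(h)$ is invertible. Let $a_j$ be its eigenvalues, with orthonormal eigenvectors $\xi_j$, each lying in one of the blocks. If $\xi_j\in H_l$ we write $j\in I_l$ and $u_j=U_l\xi_j$. Define
$$\rho=\sum_j\frac{R\,u_j^2}{a_j^2+R^2},\qquad d\nu=\rho\,dx .$$
All the $u_j$ vanish where $\rho=0$, so we discard that set. From $x/(1+x)\le\log(1+x)$ we get
\begin{equation}\label{mass}
\nu(X)\le\frac1R\sum_j\log\Big(1+\frac{R^2}{a_j^2}\Big)=-\frac2R\log\Pi(h)\le C_0 .
\end{equation}

Let $g_l$ be the finite rank operator on $L^2(\nu)$ with the real symmetric kernel
$$g_l(x,y)=\sum_{j\in I_l}\frac{u_j(x)u_j(y)}{a_j\sqrt{\rho(x)\rho(y)}},$$
and for $T\ge0$ put $g_l^T=T^{1/2}g_lT^{1/2}$. For any bounded real $T$, denote by $z_j(T)$ the nonzero eigenvalues of $M(T)A^{-1}$, with algebraic multiplicity. By a cyclic permutation of the factors, they are the nonzero eigenvalues of $\bigoplus_l(\sgn T)\,g_l^{|T|}$. In particular they are real if $T\ge0$. We also consider the symmetric bilinear form
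$$Q(S,T)=\Tr\big(M(S)A^{-1}M(T)A^{-1}\big)=\iint S(x)T(y)\sum_lg_l(x,y)^2\,d\nu(x)\,d\nu(y).$$
Its kernel is nonnegative, and
\begin{equation}\label{Qz}
Q(T,T)=\sum_jz_j(T)^2,\qquad\sum_j|z_j(T)|^2\le\sum_l\|g_l^{|T|}\|_{HS}^2=Q(|T|,|T|),
\end{equation}
where $HS$ denotes the Hilbert--Schmidt norm. An eigenvalue of $A$ in $[-\gamma,\gamma]$ gives a lower bound for $Q(1,1)$. We will show that this is incompatible with \eqref{extremal} when $R$ is large.

For $0<\delta\le1$ we say that $T$ is \emph{$\delta$-admissible} if $\int|T|\,d\nu\le1$ and $\|T\|_\infty\le\delta R$. For such a $T$ let $N=M(T)(A+iR)^{-1}$ and
$$p(s)=\det(I+sM(T)A^{-1})=\prod_j(1+sz_j(T)),\qquad q(s)=\det(I+sN).$$
By \eqref{extremal},
\begin{equation}\label{pq}
|p(s)|\le(1+\delta|s|)\,|q(s)|,\qquad s\in\R .
\end{equation}
Computing in the basis $\xi_j$ and using {\bf (H1)}, we find $\Tr N=b-i\int T\,d\nu$ with $b\in\R$, and $\|N\|_{HS}^2\le R^{-1}\int T^2d\nu\le\delta$. Since $|1+z|\le\exp(\re z+|z|^2/2)$, and the squared moduli of the eigenvalues of $N$ add up to at most $\|N\|_{HS}^2$, we have
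\begin{equation}\label{qbound}
|q(s)|\le\exp\Big(b\re s+\im s\int T\,d\nu+\frac\delta2|s|^2\Big),\qquad s\in\mathbb C .
\end{equation}

Our first lemma is an inequality of Bernstein type.

\begin{lem}\label{bernstein}
If $T\ge0$ is $\delta$-admissible, the function $G_T(s)=e^{-bs}p(s)$ satisfies
\begin{equation}\label{growth}
|G_T(s)|\le\sqrt2\,(1+\delta|s|)\exp\Big(|\im s|+\frac\delta2|s|^2\Big),\qquad s\in\mathbb C .
\end{equation}
Moreover, for every bounded $T\ge0$ and every $l$,
\begin{equation}\label{bern}
\|g_l^T\|\le Q(T,T)^{1/2}\le13\max\Big\{\int T\,d\nu,\ \frac{\|T\|_\infty}R\Big\}.
\end{equation}
\end{lem}

\begin{proof}
For $\im s\ge0$ the imaginary part of $A+sM(T)+iR$ is at least $R$, so $q(s)\ne0$. Thus the rational function $p(s)/\big((1-i\delta s)q(s)\big)$ has no poles in the closed upper half plane. By \eqref{pq} it is bounded by $\sqrt2$ on $\R$, so it is finite at infinity and bounded by $\sqrt2$ in that half plane. With \eqref{qbound}, this gives \eqref{growth} for $\im s\ge0$. The other case follows since $G_T$ is real on $\R$.

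By homogeneity it suffices to prove \eqref{bern} for $1$-admissible $T$, and then
$$Q(T,T)\le\prod_j(1+z_j(T)^2)=|G_T(i)|^2\le8e^3<13^2 .\qedhere$$
\end{proof}

We can now show that $Q$ is almost nonnegative on functions of either sign.

\begin{lem}\label{positive}
There is an absolute constant $C_*$ such that $Q(T,T)\ge-C_*\delta^{2/3}$ whenever $T$ is $\delta$-admissible and $\delta\le26^{-3}$.
\end{lem}

\begin{proof}
By \eqref{Qz} and \eqref{bern}, $\sum_j|z_j(T)|^2\le169$. We have $\log|1-z|\ge-\re z-|z|^2$ for $|z|\le1/2$. Hence, for $0<s\le1/26$,
$$\log|p(s)p(-s)|=\sum_j\log|1-s^2z_j(T)^2|\ge-s^2Q(T,T)-169^2s^4 .$$
By \eqref{pq} and \eqref{qbound}, the left side is at most $2\delta s+\delta s^2$. It remains to take $s=\delta^{1/3}$.
\end{proof}

The next lemma says that, for $T\ge0$, the numbers $z_j(T)$ cannot be appreciable unless many of them are appreciable and positive.

\begin{lem}\label{onesided}
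For every $\beta>0$ there is $\eta\in(0,1]$, depending only on $\beta$ and $r$, such that the following holds. If $T\ge0$ is $\eta$-admissible and at most $r$ of the numbers $z_j(T)$ exceed $\eta$, then $Q(T,T)\le\beta$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $T_n$, possibly with different data, for a sequence $\eta_n\to0$. The functions $G_n=G_{T_n}$ satisfy \eqref{growth} with $\delta=\eta_n$, and $G_n(0)=1$. Their zeros are the real numbers $-1/z_j(T_n)$, and at most $r$ of them lie in $(-1/\eta_n,0)$. By the theorems of Montel and Hurwitz, a subsequence converges locally uniformly to an entire function $G$, real on $\R$, with
$$G(0)=1,\qquad|G(s)|\le\sqrt2\,e^{|\im s|},$$
whose zeros are real and include at most $r$ negative ones.

We use the Cartwright--Levinson theorem \cite[Lecture 17]{Lev} in the following form. Let $G\not\equiv0$ be entire of exponential type, and real and bounded on $\R$. Put $\sigma=\limsup_{y\to\infty}y^{-1}\log|G(iy)|$. Then the number of zeros in each of the half discs $\{|s|\le t,\ \pm\re s>0\}$ is $\sigma t/\pi+o(t)$ as $t\to\infty$.

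In our case the left half discs contain at most $r$ zeros, so $\sigma=0$. The Phragm\'en--Lindel\"of principle gives $|G(s)|\le\sqrt2e^{\sigma|\im s|}=\sqrt2$, and $G$ is constant. Therefore $Q(T_n,T_n)=G_n'(0)^2-G_n''(0)\to0$ along the subsequence, a contradiction.
\end{proof}

We now construct functions to which Lemma \ref{onesided} applies. Call $T$ a \emph{density} if it is bounded, $T\ge0$ and $\int T\,d\nu=1$. As in \cite{MS}, we maximize a quadratic form under an $L^1$ constraint. The second order condition leaves room for only one large positive eigenvalue. It is here that we need the kernels to be real.

\begin{lem}\label{tilt}
For every $\eta\in(0,1]$ there is $B=B(\eta)\ge1$ such that the following holds. For each $l$ and each density $T_0$ with $B\|T_0\|_\infty\le R$, there is a density $T\le BT_0$ for which $g_l^T$ has at most one eigenvalue greater than $\eta$, counting multiplicity.
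\end{lem}

\begin{proof}
Take an integer $L\ge104/\eta$ and $B=L2^L$. In this proof $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to the probability measure $d\nu_0=T_0\,d\nu$. On the real space $L^2(\nu_0)$ consider
$$\mathfrak q(\phi)=\iint g_l(x,y)\phi(x)\phi(y)\,d\nu_0(x)\,d\nu_0(y).$$
If $\omega\ge0$ is bounded, $\chi\in L^2(\nu)$, and $\psi=(\omega/T_0)^{1/2}\chi$ on $\{T_0>0\}$, then
\begin{equation}\label{change}
(g_l^{\omega T_0}\chi,\chi)_{L^2(\nu)}=\mathfrak q(\psi),\qquad\|\psi\|_2^2\le\|\omega\|_\infty\|\chi\|_{L^2(\nu)}^2 .
\end{equation}

Given $\phi$ with $\|\phi\|_1=1$, set $\tau=\|\phi\|_2^2$ and $\omega=\min\{|\phi|,\tau\}$. We have $|\phi|-\omega\le\phi^2/(4\tau)$, and $\phi^2/\omega\le|\phi|+\phi^2/\tau$ where $\phi\neq0$. Hence
\begin{equation}\label{omega}
\frac34\le\int\omega\,d\nu_0\le1,\qquad\int_{\{\phi\ne0\}}\frac{\phi^2}\omega\,d\nu_0\le2 .
\end{equation}
Take $\chi=(T_0/\omega)^{1/2}\phi$ on $\{\phi\ne0\}$, and $\chi=0$ elsewhere, in \eqref{change}. With \eqref{bern} we get $\mathfrak q(\phi)\le2\|g_l^{\omega T_0}\|\le26(1+\tau/B)$. By homogeneity,
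\begin{equation}\label{qupper}
\mathfrak q(\phi)\le26\|\phi\|_1^2+\frac{26}B\|\phi\|_2^2\qquad\text{for all }\phi\in L^2(\nu_0).
\end{equation}

Let $\kappa_n=2^{-n-1}\eta$ for $n=0,\dots,L$, so that $\kappa_n\ge52/B$, and let
$$V_n=\max\{\mathfrak q(\phi)-\kappa_n\|\phi\|_2^2:\ \|\phi\|_1\le1\}.$$
By \eqref{qupper}, maximizing sequences are bounded in $L^2(\nu_0)$ and $0\le V_n\le26$. Since $\mathfrak q$ has finite rank, the maximum is attained at some $\phi_n$. Testing with $\phi_n$ gives $V_{n+1}\ge V_n+\frac12\kappa_n\|\phi_n\|_2^2$. Hence there is $n<L$ with
\begin{equation}\label{pigeon}
\kappa_n\|\phi_n\|_2^2\le52/L\le\eta/2 .
\end{equation}
If $V_n=0$, then $\mathfrak q\le\kappa_n\|\cdot\|_2^2$ by homogeneity, and \eqref{change} shows that $T=T_0$ is as required.

Suppose $V_n>0$. Then $\phi=\phi_n$ has $\|\phi\|_1=1$, again by homogeneity. Let $\tau$ and $\omega$ be as above. If $\zeta$ is bounded and $\int\zeta|\phi|\,d\nu_0=0$, then $\|\phi\pm t\zeta\phi\|_1=1$ for small $t$. Adding the two inequalities given by maximality, we find that
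\begin{equation}\label{second}
\mathfrak q(\psi)\le\kappa_n\|\psi\|_2^2
\end{equation}
for $\psi=\zeta\phi$. By approximation, \eqref{second} holds for every $\psi\in L^2(\nu_0)$ which vanishes where $\phi=0$ and satisfies $\int\psi\sgn\phi\,d\nu_0=0$. The functions $\psi$ in \eqref{change} vanish where $\phi=0$, and the last requirement is a single linear condition on $\chi$. So $g_l^{\omega T_0}$ has at most one eigenvalue greater than $\kappa_n\tau$.

Put $T=\omega T_0/\int\omega\,d\nu_0$. By \eqref{omega} and \eqref{pigeon}, $g_l^T$ has at most one eigenvalue greater than $\eta$. Also $\tau\le2^n$ by \eqref{pigeon}, so $T\le2\tau T_0\le BT_0$.
\end{proof}

We have now everything needed to fix $R$.

\begin{proof}[Proof of Proposition \ref{abstract}]
Set
$$\vartheta=\Big(\frac{c_0}{C_0\gamma}\Big)^2\le1,\qquad t=\frac\vartheta{39^2},$$
and let $\eta$ be given by Lemma \ref{onesided} for $\beta=t\vartheta/3$. Define successively, for $l=r,r-1,\dots,1$,
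$$\eta_l=\frac\eta{B_{l+1}\cdots B_r},\qquad B_l=B(\eta_l),$$
the empty product being $1$, and let $\overline B=B_1\cdots B_r$. Choose $0<\delta\le\min\{\eta,26^{-3}\}$ with $4C_*\delta^{2/3}\le t\vartheta/2$, and take
$$R=\overline B/(t\delta).$$
Let $h$ be the maximizer, and suppose that $A$ has an eigenvalue in $[-\gamma,\gamma]$.

Let $\mathbf e$ be the constant function $1/C_0$, which is $1$-admissible by \eqref{mass}. Since $M(1)\ge c_0$,
$$Q(\mathbf e,\mathbf e)=C_0^{-2}\|M(1)^{1/2}A^{-1}M(1)^{1/2}\|_{HS}^2\ge\vartheta ,$$
while $Q(\mathbf e,\mathbf e)\le169$ by \eqref{bern}. Write $Q(T,\mathbf e)=\int T\Psi\,d\nu$, where $\Psi\ge0$, and let $Y=\{\Psi\ge\vartheta/2\}$. The complement of $Y$ contributes at most $\vartheta/2$ to $Q(\mathbf e,\mathbf e)$, so $Q(1_Y,\mathbf e)\ge\vartheta/2$. As the kernel of $Q$ is nonnegative, \eqref{bern} gives
$$(39t)^2=t\vartheta\le Q(1_Y+t\mathbf e,1_Y+t\mathbf e)\le13^2\max\{\nu(Y)+t,\ 2/R\}^2 .$$
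Since $2/R\le2t$, it follows that $\nu(Y)\ge t$.

Start from the density $T_0=1_Y/\nu(Y)\le1/t$ and apply Lemma \ref{tilt} for $l=1,\dots,r$, which is allowed because $\overline B/t\le R$. We obtain densities $T_l\le B_lT_{l-1}$ such that $g_l^{T_l}$ has at most one eigenvalue greater than $\eta_l$. Let $T=T_r$. Then $g_l^T=\theta_lg_l^{T_l}\theta_l$ for a multiplication operator $\theta_l$ with $\theta_l^2\le B_{l+1}\cdots B_r$. By the min--max principle, each $g_l^T$ has at most one eigenvalue greater than $\eta$. Moreover $\|T\|_\infty\le\overline B/t=\delta R$. So Lemma \ref{onesided} gives $Q(T,T)\le t\vartheta/3$.

On the other hand, $T$ is a density which vanishes outside $Y$, so $Q(T,\mathbf e)\ge\vartheta/2$. For $S=T-t\mathbf e$ we therefore have
$$Q(S,S)\le\frac{t\vartheta}3-t\vartheta+169t^2=-\frac59\,t\vartheta .$$
But $S/2$ is $\delta$-admissible, and Lemma \ref{positive} gives $Q(S,S)\ge-t\vartheta/2$. This contradiction and \eqref{extremal} prove the proposition.
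\end{proof}

\section{Generic gaps and inertial manifolds}\label{proofs}

We begin by combining the two previous sections.

\begin{proof}[Proof of Proposition \ref{opening}]
Comparison with a square containing $\Omega$ shows that $\A_\Omega$ has at most $C_2k^2$ eigenvalues in $(0,3k^2]$, with $C_2$ independent of $k$. Put $C_0=\max\{1,2\pi C_2\}$ and $c_0=(c_1/C_1)^2$. Let $R$ be given by Proposition \ref{abstract}, with $\gamma+2$ in place of $\gamma$, and let $K=Re^{C_0R/2}$. These constants do not depend on $k$.

Since $\int_\R\log(1+R^2/x^2)\,dx=2\pi R$, averaging over $[k^2,2k^2]$ gives a point $E$ of this interval, not an eigenvalue, with
\begin{equation}\label{average}
\sum_{\mu_m(\Omega)\le3k^2}\log\Big(1+\frac{R^2}{(\mu_m(\Omega)-E)^2}\Big)\le C_0R .
\end{equation}
Let $k_l=(E/d_l)^{1/2}$, which is comparable to $k$. We take $X=\Gamma$ with arc length, and
$$H_l=\W_{k_l},\qquad A^0_l=(-d_l\Delta-E)|_{H_l},\qquad U_la=\frac{\partial_na}{C_1k_l}.$$
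For large $k$, {\bf (H1)} follows from \eqref{R2} and {\bf (H2)} from \eqref{average}. So there is $h$ with $\|h\|_\infty\le K$ such that no $A_l^0+U_l^*hU_l$ has an eigenvalue in $[-\gamma-2,\gamma+2]$.

We now smooth $h$. On each component of $\Gamma$, let $h_\epsilon$ be its convolution with an even, nonnegative, smooth kernel of mass one supported in $[-\epsilon/k,\epsilon/k]$, obtained by scaling a fixed kernel. Moving the convolution to the other factor and using \eqref{R2}, we get
$$\Big|\int_\Gamma(h-h_\epsilon)(U_la)^2\Big|\le K\frac\epsilon k\int_\Gamma\big|\partial_s\big((U_la)^2\big)\big|\le CK\epsilon\|a\|^2,\qquad a\in H_l .$$
Fix $\epsilon$ with $CK\epsilon\le1$. Then no $A_l^0+U_l^*h_\epsilon U_l$ has an eigenvalue in $[-\gamma-1,\gamma+1]$. Define
$$w=-\frac{h_\epsilon}{C_1^2E}.$$
As $\|\partial_s^jh_\epsilon\|_\infty\le CK(k/\epsilon)^j$ for $j\le4$, \eqref{wbound} holds with $K_*$ independent of $k$. It also holds with $k_l$ in place of $k$ and another constant. Moreover
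$$d_lL_w-E=A_l^0+U_l^*h_\epsilon U_l\qquad\text{on }\W_{k_l}.$$

An eigenvalue of $\A_{\Omega_w}$ in $[E-\gamma,E+\gamma]$ would be of the form $d_l\lambda$, where $\lambda$ is a Dirichlet eigenvalue of $-\Delta$ in $\Omega_w$ and $|\lambda-k_l^2|\le\gamma/d_l$. By Lemma \ref{model}, $d_lL_w-E$ would then have an eigenvalue within $Ck^{-1/2}$ of $[-\gamma,\gamma]$. This is impossible for large $k$.
\end{proof}

To see that a gap persists, we compare the operators on nearby domains as in \cite{AS}. We use the notation introduced before Theorem \ref{IM}, with any $\Theta_0\in\D^\alpha$.

\begin{lem}\label{resolvent}
For small $\eps$ there is $C$, independent of $\eps$, $u$ and $m$, such that
$$\big|\|Ju\|_{L^2(\Omega^\eps)}^2-\|u\|_{L^2(\Omega^0)}^2\big|\le C\eps\|u\|_{L^2(\Omega^0)}^2,\qquad\|\A_{\Omega^\eps}^{-1}J-J\A_{\Omega^0}^{-1}\|\le C\eps ,$$
and $|\mu_m(\Omega^\eps)-\mu_m(\Omega^0)|\le C\eps\,\mu_m(\Omega^0)$. The operator norm is the one between the $L^2$ spaces.
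\end{lem}

\begin{proof}
It suffices to treat one component. The map $J$ is an isomorphism between the spaces $L^2$ and between the spaces $H^1_0$. A change of variables gives
$$\int_{\Omega^\eps}Ju\,Jv=\int_{\Omega^0}b_\eps uv,\qquad\int_{\Omega^\eps}\nabla Ju\cdot\nabla Jv=\int_{\Omega^0}a_\eps\nabla u\cdot\nabla v,$$
with $\|a_\eps-I\|_\infty+\|b_\eps-1\|_\infty\le C\eps$. This proves the first estimate, and the last one follows by the min--max principle. Let $-\Delta z_0=g$ in $\Omega^0$ and $-\Delta(Jz)=Jg$ in $\Omega^\eps$, with Dirichlet conditions. Subtracting the weak formulations, we get
$$\int_{\Omega^0}a_\eps\nabla(z-z_0)\cdot\nabla v=\int_{\Omega^0}(b_\eps-1)gv-\int_{\Omega^0}(a_\eps-I)\nabla z_0\cdot\nabla v .$$
Taking $v=z-z_0$ yields $\|z-z_0\|_{H^1}\le C\eps\|g\|_{L^2}$, which gives the second estimate.
\end{proof}

We can now prove the main theorems.

\begin{proof}[Proof of Theorem \ref{main}]
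By Lemma \ref{resolvent} each $\mu_m$ is continuous for the $C^1$ norm, so $\G_\gamma$ is open. For density it is enough to approximate a smooth $\Theta$. Let $\Omega=\Theta(\Omega_*)$, and let $w$ and $E$ be given by Proposition \ref{opening}. Fix $\zeta\in C_c^\infty(-t_0,t_0)$ with $\zeta(0)=1$ and define
$$W(x+tn(x))=\zeta(t)w(x)n(x),$$
extended by zero to $\R^2$. By \eqref{wbound}, $\|W\|_{C^1}\le Ck^{-1}$ and $\|W\|_{C^2}\le C$. Interpolation gives
$$\|W\|_{C^{1,\alpha}}\le Ck^{\alpha-1}\to0\qquad\text{as }k\to\infty .$$
For large $k$, $I+W$ is a diffeomorphism of $\R^2$ which takes $\Omega$ onto $\Omega_w$. Thus $(I+W)\circ\Theta$ represents $\Omega_w$ and tends to $\Theta$ in $\D^\alpha$. Since $\mu_1(\Omega_w)$ stays bounded, the interval $[E-\gamma,E+\gamma]$ lies between two consecutive eigenvalues of $\A_{\Omega_w}$ when $k$ is large. So $(I+W)\circ\Theta\in\G_\gamma$.

Finally $\G=\bigcap_{N\in\mathbb N}\G_N$, and Baire's theorem concludes the proof.
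\end{proof}

\begin{proof}[Proof of Theorem \ref{IM}]
(i) Let $A$ be positive and self-adjoint with compact inverse and eigenvalues $\mu_m$, and let $F$ be globally Lipschitz with constant $L$. By \cite{Mik,Rom}, see also \cite[Section 2]{Z1}, the equation $u_t+Au=F(u)$ has an inertial manifold of dimension $m$ whenever $\mu_{m+1}-\mu_m>2L$. If $\Theta_0\in\G$, this holds for infinitely many $m$.

(ii) We use \cite[Proposition 2.1 and Theorem 2.3]{AS} with fractional exponent $0$. For an invertible $J$ their result reads as follows. Let $A_\eps$ be positive self-adjoint operators with compact resolvent, and assume that:
\begin{itemize}
\item[(a)] $\|J\|,\|J^{-1}\|\le2$, $\|Ju\|\to\|u\|$, and $\|A_\eps^{-1}J-JA_0^{-1}\|\le\tau(\eps)$, where $\tau$ is increasing and tends to $0$ with $\eps$;
\item[(b)] the $F_\eps$ are uniformly bounded, have a common Lipschitz constant $L_F$, vanish outside a ball of fixed radius, and $\varrho(\eps)=\sup_u\|F_\eps(Ju)-JF_0(u)\|\to0$;
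\item[(c)] the eigenvalues of $A_0$ satisfy $\mu_{m+1}-\mu_m\ge24L_F$ and $\mu_m\ge24L_F$.
\end{itemize}
Then inertial manifolds of the form stated in (ii) exist for small $\eps$, and
$$\sup_p\|\Phi_\eps(p)-J\Phi_0(p)\|\le C\big(\tau(\eps)|\log\tau(\eps)|+\varrho(\eps)\big).$$

In our case (a) holds with $\tau(\eps)=C\eps$, by Lemma \ref{resolvent}. The first three conditions in (b) are clear. Since $f(Ju)=Jf(u)$, we have
$$F_\eps(Ju)-JF_0(u)=\big(\chi(\|Ju\|^2)-\chi(\|u\|^2)\big)Jf(u),$$
so Lemma \ref{resolvent} also gives $\varrho(\eps)\le C\eps$. Condition (c) holds for some $m$ because $\Theta_0\in\G$. This proves the estimate.
\end{proof}

\section{Final Remarks}\label{comment}

We close with some comments on the range of the results.

\begin{rem}
The displacements in Proposition \ref{opening} tend to zero in $C^{1,\alpha}$ for all $\alpha<1$ at once. Hence Theorem \ref{main} also holds, with the same proof, in the Fr\'echet space $\bigcap_{\alpha<1}C^{1,\alpha}$. In $C^2$ the displacements are only bounded, by a constant which depends on $\gamma$. The argument does not decide whether \eqref{gaps} is generic in $C^2$ or $C^\infty$, nor whether it holds for a given domain.
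\end{rem}

\begin{rem}
The real structure is essential in Section \ref{finite}. For comparison, the operator $-i\,d/dx+h(x)$ on a circle has equally spaced eigenvalues for every bounded real $h$. The dimension of the domain enters through {\bf (H2)}, which requires a bounded mean density of eigenvalues. The Dirichlet condition enters because Hadamard's formula is then the integral of a square. For Neumann conditions it is a difference of two squares, and Proposition \ref{abstract} does not apply.
\end{rem}

\begin{rem}
Condition \eqref{gaps} is also the spectral hypothesis under which Kostianko and Zelik \cite{KZ} construct extensions of inertial manifolds of any finite smoothness. Theorem \ref{main} verifies it for generic planar domains. We obtain no rate of growth for the gaps, because Lemma \ref{onesided} is proved by compactness.
\end{rem}

\end{document}
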